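\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\title{Generic representations on the rational Urysohn space:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\N}{\mathbb N}
\newcommand{\QU}{{\mathbb Q\mathbb U}}
\newcommand{\Isom}{{\rm Isom}}
\newcommand{\inv}{^{-1}}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finitely generated group in which products of finitely generated subgroups are closed in the profinite topology. C. Rosendal showed that the space of isometric actions of $\Gamma$ on the rational Urysohn metric space $\QU$ has a comeagre conjugacy class, whose members have only finite orbits. We give a short proof of this theorem from first principles. The finite approximations it requires are read off from the walks in one finite graph, and all extensions and amalgamations of actions are found at once inside a shift action of $\Gamma$ on $\QU$-valued functions.
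\end{abstract}

\maketitle

\section{Introduction}

\subsection{Representations of discrete groups by isometries}
Let $\Gamma$ be a countable group. By a {\em $\Gamma$-space} we mean a possibly empty metric space with rational distances, together with an action of $\Gamma$ by isometries. A distance preserving map, surjective or not, is called {\em isometric}. The word {\em embedding} is reserved for equivariant isometric maps between $\Gamma$-spaces. An inclusion $A\subseteq C$ of $\Gamma$-spaces is understood to be an embedding. When an action $\pi$ has to be named, we write $g^\pi x$ in place of $gx$.

We are interested in the set $\Isom(\Gamma,\QU)$ of isometric actions, or {\em representations}, of $\Gamma$ on the rational Urysohn space $\QU$. It carries the Polish topology of pointwise convergence, with $\QU$ regarded as a discrete set. If $S$ is a finite symmetric generating set of $\Gamma$, the sets
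$$
U(\rho,A)=\{\pi\in\Isom(\Gamma,\QU)\mid s^\pi a=s^\rho a\text{ for all }s\in S,\ a\in A\},
$$
with $A\subseteq\QU$ finite, form a neighbourhood basis at $\rho$. The group $\Isom(\QU)$ acts on $\Isom(\Gamma,\QU)$ by conjugation, and a representation is {\em generic} when its conjugacy class is comeagre.

\subsection{The rational Urysohn metric space}\label{urysohn}
The space $\QU$ is the countable rational metric space determined by the following {\em extension property}: if $A\subseteq C$ are finite rational metric spaces, every isometric map $A\to\QU$ extends to an isometric map $C\to\QU$. By back and forth, $\QU$ is {\em ultrahomogeneous}, that is, isometries between its finite subsets extend to elements of $\Isom(\QU)$. Nothing else about $\QU$ will be used.

Suppose $A\subseteq\QU$ and $j\colon A\to Y$ is an isometric map into a finite $\Gamma$-space. We can extend $j\inv$ to an isometric map $Y\to\QU$ and transport the action to its image. After this, $A\subseteq Y\subseteq\QU$ and $j$ is the inclusion. We refer to this as {\em placing $Y$ in $\QU$ along $j$}.

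\subsection{The profinite topology}\label{profinite}
A set $P\subseteq\Gamma$ is closed in the {\em profinite topology} if every $g\notin P$ has a coset $gK$ disjoint from $P$, with $K$ a normal subgroup of finite index. The group $\Gamma$ has {\em property (RZ)} if $H_1\cdots H_n$ is closed for all finitely generated subgroups $H_1,\ldots,H_n$. Finitely generated Abelian groups have this property, and so do free groups, by the theorem of L. Ribes and P. A. Zalesski\u\i{} \cite{ribes}.

Under (RZ), any product of cosets $H_1g_1\cdots H_ng_n$ of finitely generated subgroups is closed as well. Indeed, moving the $g_k$ to the right turns it into a translate of a product of conjugates of the $H_k$.

\subsection{Results}
Our purpose is to give a simpler proof of the main theorem of \cite{generic}.

\begin{thm}[C. Rosendal \cite{generic}]\label{main}
If $\Gamma$ is finitely generated and has property (RZ), then $\Isom(\Gamma,\QU)$ contains a generic representation, and all orbits of this representation on $\QU$ are finite.
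\end{thm}

For free groups, the theorem comes from S. Solecki's work on extending partial isometries \cite{solecki}, which builds on that of B. Herwig and D. Lascar \cite{herwig}; see also \cite{turbulence}. The proof of the general case in \cite{generic} has five ingredients: the finite approximation theorem of \cite{approx}, V. V. Uspenski\u\i's theorem on extending actions to the Urysohn space \cite{uspenskii}, free amalgams of actions, the construction of a dense conjugacy class, and a criterion for a Polish group action to have a non-meagre orbit. M. Doucha and M. Malicki \cite{doucha} later treated the passage from finite approximability to genericity for general Fra\"iss\'e classes. There, finite approximability and a suitable form of amalgamation are hypotheses, which must be verified separately for $\QU$.

Section \ref{existence} contains a complete proof of Theorem \ref{main} that quotes none of these results. It consists of two lemmas and a direct check that an explicit set of representations is a dense $G_\delta$ conjugacy class. That check is the classical argument of R. Fra\"iss\'e \cite{fraisse}, and the view of generic representations as Fra\"iss\'e limits is that of \cite{doucha}. The savings are in the two lemmas.

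The main one is Lemma \ref{extension}. We never define a metric on an amalgam or on a newly added orbit. Instead, we map all the spaces involved into a single space of functions $\Gamma\to\QU$, where an invariant metric is already present. This one step replaces Uspenski\u\i's theorem, the free amalgams and the construction of a dense class. The function space is the usual coinduced action, and a related metric form of induction is used by J. Melleray and T. Tsankov \cite{melleray}. We are not aware of an earlier use of it for Theorem \ref{main}.

Lemma \ref{approximation} is the finite approximation theorem of \cite{approx} for finitely generated groups. We keep Rosendal's idea of excluding short paths in a finite quotient and then taking a path metric. However, we work with a graph on the given finite set itself and allow edges of length zero. This removes the discretisation of the metric, the orbit representatives and the stabilisers, and one identity yields both isometry and equivariance. For free groups, the cosets that arise from our edges of length zero appear in M. Sabok's paper \cite[Section 8]{sabok}. A path metric on the product of a finite quotient with a finite set is used by V. Alekseev and A. Thom \cite{alekseev} for an approximate version of the lemma.

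The same two constructions also give the second theorem of \cite{generic}, as we show in Section \ref{coherence}.

\begin{thm}[C. Rosendal \cite{generic}]\label{union}
If $\Gamma$ is the union of an increasing sequence of finitely generated groups with property (RZ), then some $\pi\in\Isom(\Gamma,\QU)$ restricts to a generic representation of every finitely generated subgroup of $\Gamma$.
\end{thm}

\section{Existence of generic representations}\label{existence}
In this section, $\Gamma$ is a group with a finite generating set $S$ such that $1\in S=S\inv$. Property (RZ) enters only through the first lemma.

\begin{lemma}\label{approximation}
Suppose $\Gamma$ has property (RZ) and $A$ is a finite subset of a $\Gamma$-space. Then there are a finite $\Gamma$-space $Y$ and a map $a\mapsto\bar a$ from $A$ to $Y$ such that
$$
d(\bar a,s\bar b)=d(a,sb)\qquad\text{for all }a,b\in A\text{ and }s\in S.
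$$
In particular, the map is isometric, and $s\bar b=\overline{sb}$ whenever $s\in S$ and $b,sb\in A$.
\end{lemma}

\begin{proof}
Form a finite graph with vertex set $A$ in which each triple $(a,s,b)\in A\times S\times A$ is an edge from $a$ to $b$, with {\em label} $s$ and {\em length} $d(a,sb)$. The reverse edge $(b,s\inv,a)$ has the same length. Along a walk, we multiply the labels and add the lengths. By the triangle inequality and invariance,
$$
d(a_0,s_1\cdots s_na_n)\leq\sum_{k=1}^n d(a_{k-1},s_ka_k),
$$
so a walk from $a$ to $b$ with label $g$ has length at least $d(a,gb)$.

Let $Z(a,b)$ be the set of labels of walks of length $0$ from $a$ to $b$. If non-empty, this is a coset of a finitely generated subgroup. To see this, fix $a$ and choose $t_c\in Z(a,c)$ whenever possible, with $t_a=1$. Let $H$ be generated by the finitely many elements $t_cst_{c'}\inv$, where $(c,s,c')$ is an edge of length $0$ and $t_c$ is defined. These elements lie in the group $Z(a,a)$, and every element of $Z(a,b)$ telescopes into a product of them followed by $t_b$. Hence $Z(a,b)=Ht_b$.

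Now fix an edge $(a,s,b)$, and let $P$ be the set of labels of walks from $a$ to $b$ of length less than $d(a,sb)$. By the first paragraph, $s\notin P$. Only finitely many sequences $(a_1,s_1,b_1),\ldots,(a_n,s_n,b_n)$ of edges of positive length have total length less than $d(a,sb)$, and $P$ is the union of the corresponding sets
$$
Z(a,a_1)\,s_1\,Z(b_1,a_2)\,s_2\cdots s_n\,Z(b_n,b),
$$
read as $Z(a,b)$ when $n=0$. So $P$ is closed by (RZ), and $sK\cap P=\emptyset$ for some normal subgroup $K$ of finite index. Intersecting these subgroups, we may use the same $K$ for all edges.

On the finite set $(\Gamma/K)\times A$, define
$$
\partial\big((gK,a),(hK,b)\big)=\text{least length of a walk from $a$ to $b$ with label in }g\inv hK.
$$
Such walks exist because $S$ generates $\Gamma$, and the minimum is attained because the edge lengths have a common denominator. Since walks can be empty, reversed and concatenated, $\partial$ is a rational pseudometric. It is invariant under left translation of the first coordinate, and $\partial\big((K,a),(sK,b)\big)=d(a,sb)$ by the choice of $K$. Let $Y$ be the metric quotient and $\bar a$ the class of $(K,a)$.
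\end{proof}

For the second lemma, let $\Omega$ be the set of functions $\omega\colon\Gamma\to\QU$ with finite range. It is a $\Gamma$-space with the metric and action
$$
d(\omega,\omega')=\max_{g\in\Gamma}d\big(\omega(g),\omega'(g)\big),\qquad (h\omega)(g)=\omega(gh).
$$

\begin{lemma}\label{extension}
Let $\beta$ be an isometric action of $\Gamma$ on a finite set $B\subseteq\QU$, and let $y\in\QU$. Suppose $A\subseteq C$ are finite $\Gamma$-spaces and $p\colon A\to(B,\beta)$ is an embedding. Then $\beta$ extends to an isometric action $\delta$ on a finite set $D$, with $B\cup\{y\}\subseteq D\subseteq\QU$, such that $p$ extends to an embedding $C\to(D,\delta)$.
\end{lemma}

\begin{proof}
Disregarding the actions, extend $p$ to an isometric map $q\colon C\to\QU$. Also extend each of the finitely many isometries $g^\beta$ of $B$ to some $u_g\in\Isom(\QU)$, depending only on $g^\beta$. Define $i\colon C\to\Omega$ and $j\colon B\cup\{y\}\to\Omega$ by
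$$
i(c)(g)=q(gc),\qquad j(x)(g)=u_g(x).
$$
Both maps are isometric, since they are so in each coordinate $g$. The formulas show that $i$ and $j|_B$ are equivariant, and that $i=j\circ p$ on $A$. Moreover, $j(y)$ is fixed by the kernel of $\beta$, which has finite index. Therefore
$$
D=i(C)\cup j(B)\cup\Gamma\cdot j(y)
$$
is a finite $\Gamma$-space. Once $D$ is placed in $\QU$ along $j$, its action extends $\beta$ and the embedding $i$ extends $p$.
\end{proof}

We can now describe the generic representations.

\begin{defi}
A representation $\pi\in\Isom(\Gamma,\QU)$ is {\em saturated} if
\begin{enumerate}
\item every orbit of $\pi$ is finite, and
\item for all finite $\Gamma$-spaces $A\subseteq C$, every embedding $A\to(\QU,\pi)$ extends to an embedding $C\to(\QU,\pi)$.
\end{enumerate}
\end{defi}

By (1), the following statement contains Theorem \ref{main}.

\begin{thm}\label{saturated}
If $\Gamma$ is finitely generated and has property (RZ), the saturated representations form a single conjugacy class, which is a dense $G_\delta$ in $\Isom(\Gamma,\QU)$.
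\end{thm}

\begin{proof}
Consider the triples $(A,C,p)$, where $A\subseteq C$ are finite $\Gamma$-spaces with underlying sets in $\N$ and $p\colon A\to\QU$ is isometric. As $\Gamma$ is finitely generated, there are countably many of them.

{\em The set is $G_\delta$.} Equivariance of a given map from a finite $\Gamma$-space into $(\QU,\pi)$ can be tested on $S$, so it is a clopen condition on $\pi$. Hence, for each triple, the condition ``$p$ is not equivariant, or some isometric extension of $p$ to $C$ is equivariant'' is open. For each $x\in\QU$, so is the condition ``$x$ lies in a finite set invariant under $S$''. Saturation is the conjunction of these countably many conditions.

{\em The set is dense.} Let $U(\rho,F)$ be a basic open set. Apply Lemma \ref{approximation} to the finite subset $\{s^\rho x\mid s\in S,\ x\in F\}$ of $(\QU,\rho)$, and place the resulting space in $\QU$ along $a\mapsto\bar a$. We obtain an action $\beta_0$ on a finite set $B_0\supseteq F$ such that $s^{\beta_0}x=s^\rho x$ for all $s\in S$ and $x\in F$.

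Enumerate $\QU$ as $y_0,y_1,\ldots$, and list the triples as $(A_n,C_n,p_n)$, each of them infinitely often. Given $(B_n,\beta_n)$, let $(B_{n+1},\beta_{n+1})$ be the extension containing $y_n$ provided by Lemma \ref{extension}. Here we use the triple $(A_n,C_n,p_n)$ if $p_n$ is an embedding into $(B_n,\beta_n)$, and the empty triple otherwise. The union $\pi$ of the $\beta_n$ is a representation in $U(\rho,F)$ with finite orbits. An embedding of a finite $\Gamma$-space into $(\QU,\pi)$ has its range in $B_n$ for all large $n$, so (2) holds too.

{\em The set is one conjugacy class.} Saturation is clearly preserved by conjugation. Conversely, let $\pi$ and $\sigma$ be saturated, and let $p$ be an embedding of a finite invariant subset of $(\QU,\pi)$ into $(\QU,\sigma)$. By (1) for $\pi$ and (2) for $\sigma$, we can add any $\pi$-orbit to the domain of $p$. By symmetry, we can add any $\sigma$-orbit to its range. Starting from the empty map and alternating these steps, we obtain an isometry of $\QU$ onto itself that conjugates $\pi$ to $\sigma$.
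\end{proof}

\section{Coherence of generic representations}\label{coherence}
The proof of Theorem \ref{main} is now complete. For Theorem \ref{union}, we need the following fact from \cite{generic}, which we again prove inside $\Omega$.

\begin{prop}\label{restriction}
Let $\Lambda\leq\Gamma$ be finitely generated groups, where $\Gamma$ has property (RZ). If $\pi\in\Isom(\Gamma,\QU)$ is generic, then so is its restriction $\pi|_\Lambda$.
\end{prop}

\begin{proof}
Finite index subgroups of $\Gamma$ meet $\Lambda$ in finite index subgroups, so $\Lambda$ has property (RZ). By Theorem \ref{saturated}, $\pi$ is saturated, and it is enough to verify (2) for $\pi|_\Lambda$.

Let $A\subseteq C$ be finite $\Lambda$-spaces and $p\colon A\to(\QU,\pi|_\Lambda)$ an embedding. Let $B$ be a finite $\pi$-invariant set containing $p(A)$, with the action induced by $\pi$. Choose $q$, the $u_g$ and the $\Gamma$-embedding $j\colon B\to\Omega$ as in the proof of Lemma \ref{extension}. Fix a set $T$ of representatives for the left cosets of $\Lambda$ in $\Gamma$, and define $i\colon C\to\Omega$ by
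$$
i(c)(t\lambda)=u_t\big(q(\lambda c)\big)\qquad(t\in T,\ \lambda\in\Lambda).
$$
Then $i$ is isometric and $\Lambda$-equivariant, and $i=j\circ p$ on $A$.

Apply Lemma \ref{approximation} to $i(C)\cup j(B)$, with $S$ chosen to contain generators of $\Lambda$. This gives a finite $\Gamma$-space $Y$, a $\Lambda$-embedding $i'\colon C\to Y$ and a $\Gamma$-embedding $j'\colon B\to Y$ with $i'=j'\circ p$ on $A$. As $\pi$ is saturated, there is an embedding $e\colon Y\to(\QU,\pi)$ such that $e\circ j'$ is the identity on $B$. Then $e\circ i'$ is a $\Lambda$-embedding extending $p$.
\end{proof}

The remaining deduction is the same as in \cite{generic}.

\begin{proof}[Proof of Theorem \ref{union}]
Let $\Gamma_0\leq\Gamma_1\leq\cdots$ be the given sequence, and let $\pi_n$ be a generic representation of $\Gamma_n$. By Proposition \ref{restriction}, $\pi_{n+1}|_{\Gamma_n}$ is conjugate to $\pi_n$. Replacing $\pi_1,\pi_2,\ldots$ in turn by conjugates, we arrange that each $\pi_{n+1}$ extends $\pi_n$, and we let $\pi$ be their union. Any finitely generated subgroup of $\Gamma$ lies in some $\Gamma_n$, so the restriction of $\pi$ to it is generic by Proposition \ref{restriction}.
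\end{proof}

\end{document}
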